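\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\nt}{\nabla^{\top}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title{Lagrangian submanifolds foliated by hypersurfaces\\ of $n$-planes in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Lagrangian submanifolds of $\R^{2n}$ foliated by hypersurfaces of affine $n$-planes, with no roundness assumption. Unless the leaves are cylinders over plane curves, the planes are Lagrangian. When they are, we parametrize the submanifolds and determine, for every $n\geq2$, those which are special Lagrangian, self-similar, translating or Hamiltonian stationary. Apart from a short list of ruled examples, all of them are \emph{confocal}: they are swept out by quadrics along which the Lagrangian angle is constant. The method also proves the conjecture of Anciaux and Romon on Hamiltonian stationary surfaces foliated by circles.
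\end{abstract}

\section*{Introduction}

An $n$-dimensional submanifold of $\R^{2n}\simeq\C^n$ is \emph{Lagrangian} when the form $\omega(u,v)=\Im\sum\bar u_jv_j$ vanishes on it. Its \emph{Lagrangian angle} $\beta$ is the argument of the complex determinant of a tangent frame. The mean curvature vector, taken here to be the trace of the second fundamental form, is $\vec H=J\grad\beta$. We are concerned with the equations
\[
\vec H=0,\qquad \vec H=\lambda z^\perp,\qquad \vec H=e^\perp,\qquad \Delta\beta=0,
\]
where $z$ is the position vector, $\lambda\neq0$ is a real number and $e$ is a fixed vector. Their solutions are called, in this order, \emph{special Lagrangian}, \emph{self-similar}, \emph{translating} and \emph{Hamiltonian stationary}.

Anciaux, Castro and Romon \cite{ACR} parametrized the Lagrangian submanifolds foliated by round $(n-1)$-spheres, $n\geq3$. They proved that each of these equations forces the spheres to have a common center, unless the submanifold is a plane. The case $n=2$ was taken up by Anciaux and Romon \cite{AR}, who left one of the three types of Hamiltonian stationary surfaces as a conjecture. Lagrangian submanifolds foliated by $(n-1)$-planes, which we call \emph{ruled}, were studied by Blair \cite{Bl}.

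Many solutions are foliated by quadrics which are not round. Special Lagrangian ones are due to Lawlor \cite{La} and Joyce \cite{Jo}, self-similar and translating ones to Joyce, Lee and Tsui \cite{JLT}, and Hamiltonian stationary ones to Castro, Li and Urbano \cite{CLU} and to Lee and Wang \cite{LW}. In all these constructions the motion of the quadric has a prescribed form, and $\beta$ is constant on each leaf. Wang \cite[Section 5]{Wa} asked for a rigidity theorem for the solitons whose level sets of $\beta$ are quadrics in Lagrangian planes.

\medskip

In this paper we remove the roundness hypothesis from the results of \cite{ACR}. We assume only that each leaf lies in some affine Lagrangian plane. Any $n$-plane containing a leaf is Lagrangian, except possibly when the leaf is a cylinder over a plane curve. We show that such a submanifold is either ruled or described by an arbitrary curve of quadratic polynomials (Theorem~\ref{structure}). In the second case we call it a \emph{$q$-submanifold}.

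We then solve the four equations. For the first three, the only $q$-submanifolds are those of \cite{La,Jo,JLT} and their products with Euclidean spaces (Theorem~\ref{soliton}). This answers Wang's question, with no assumption on $\beta$. Once the leaves are known to be quadrics, the special Lagrangian case is essentially contained in \cite{Jo}; see also \cite{Br}.

Our main result concerns the fourth equation: \emph{on a Hamiltonian stationary $q$-submanifold, $\beta$ is constant on the leaves} (Theorem~\ref{HS}). The result is local, and holds for all $n\geq2$ and for irreducible quadrics of any rank and signature. It follows that the solutions are exactly those of Joyce's differential system with the constant phase replaced by an affine function of time. They include closed submanifolds foliated by ellipsoids of varying shape (Corollary~\ref{closed}). We also determine the ruled solutions; on just one family of them $\beta$ is not constant on the leaves (Proposition~\ref{ruled}).

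The proof complexifies the leaves and examines the logarithmic singularities of $\beta$. The same idea proves the conjecture of \cite{AR} (Theorem~\ref{cyclic}). Apart from this case of circles, we do not classify the solutions whose leaves are cylinders over plane curves in non-Lagrangian planes. Example~\ref{cornu} shows that our conclusions fail for them.

\medskip

Section 1 contains the parametrization, and Section 2 the formulas for $\beta$ and $\Delta$. Solitons are treated in Section 3, and Theorem~\ref{HS} is proved in Section 4. Section 5 lists the Hamiltonian stationary solutions, and Section 6 deals with circles. One computation is postponed to the Appendix.

\section{Characterization of Lagrangian submanifolds foliated by hypersurfaces of $n$-planes}

All foliations are smooth and $n\geq2$. We write $u\cdot v=\sum u_jv_j$, also for complex vectors. An upper dot is the derivative in the parameter $s\in I$ of the leaves, and $\nabla$ is the Euclidean gradient in $x\in\R^n$.

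\begin{lemm}\label{plane}
If a connected isotropic hypersurface of an affine $n$-plane $\Pi$ is not locally a cylinder $\Gamma\times\R^{n-2}$ over a plane curve $\Gamma$, then $\Pi$ is Lagrangian.
\end{lemm}

\begin{proof}
The form $\omega|_\Pi$ vanishes on each tangent hyperplane $\ker\xi$, so $\omega|_\Pi=\xi\wedge\xi'$ for some $\xi'$. If it is not zero, its kernel has dimension $n-2$ and lies in every tangent hyperplane. The hypersurface is then a cylinder.
\end{proof}

Consider a smooth curve of real polynomials
\[
h(s,x)=\tfrac12B(s)x\cdot x+b(s)\cdot x+c(s),
\]
with $B$ symmetric. Define $M(s)\in U(n)$, $V(s)\in\C^n$ and a map $\ell$ by
\begin{equation}\label{ell}
\dot M=iMB,\qquad \dot V=iMb,\qquad \ell(s,x)=M(s)x+V(s).
\end{equation}
Then
\begin{equation}\label{dell}
d\ell=M(dx+i\nabla h\,ds),\qquad \ell^*\omega=dh\wedge ds .
\end{equation}
Hence $\ell$ is a Lagrangian immersion of $\Sigma=\{h=0,\ \nabla h\neq0\}$. A change of parameter $s\mapsto\tilde s$ multiplies $h$ by $ds/d\tilde s$.

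Suppose that each $h(s,\cdot)$ has degree two and is irreducible over $\C$. The restriction of $\ell$ to a connected open subset of $\Sigma$ which projects onto $I$ is then called a \emph{$q$-submanifold}. Each of its leaves is Zariski dense in the corresponding complex quadric.

\begin{theo}\label{structure}
Let $L$ be a Lagrangian submanifold of $\R^{2n}$ foliated by hypersurfaces of affine Lagrangian planes. Near each point of a dense open subset, $L$ is either ruled or a $q$-submanifold.
\end{theo}

\begin{proof}
On an open set where the leaves are totally geodesic in $\R^{2n}$, $L$ is ruled. Where their second fundamental form is not zero, its image and the tangent space span the plane of the leaf, so this plane depends smoothly on $s$. Write it as $M\R^n+V$ with $M\in U(n)$.

Composing with an $s$-dependent isometry of $\R^n$, found by solving a linear ODE, we can make $M^{-1}\dot M$ and $M^{-1}\dot V$ purely imaginary. This is (\ref{ell}), and $B$ is symmetric because $iB$ is skew-Hermitian. By (\ref{dell}), the Lagrangian condition says that $h$ is constant on each leaf. We choose $c$ to make this constant zero.

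If $(B,b)$ vanishes on an interval, the corresponding part of $L$ is planar, hence ruled. Where $(B,b)\neq0$, the zero set of $h(s,\cdot)$ contains a hypersurface which is not totally geodesic. So $h(s,\cdot)$ is irreducible of degree two, and $\nabla h\neq0$ on a dense open part of the leaf.
\end{proof}

\begin{exem}\label{spheres}
Take $h=\frac12\dot\phi\,(|x-p(s)|^2-r(s)^2)$. Then $M=e^{i\phi}\mathit{Id}$, and the leaves are spheres whose centers have velocity $e^{i\phi}\dot p$. This is the parametrization of \cite[Theorem 1]{ACR}.
\end{exem}

\begin{exem}\label{cornu}
Let $\Gamma_\pm$ be the plane curves whose curvature is $\pm$ the arclength (Cornu spirals). The product $\Gamma_+\times\Gamma_-\times\R^{n-2}$ is Hamiltonian stationary \cite{AC}. It is foliated by copies of $\Gamma_+\times\R^{n-2}$, which lie in non-Lagrangian $n$-planes. These leaves are not quadrics, and $\beta$ is not constant on them.
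\end{exem}

\section{Computation of the Lagrangian angle and of the Laplacian}

\subsection{General formulas}

On a $q$-submanifold we use the notation
\begin{gather*}
\delta f=\nabla h\cdot\nabla f,\qquad G=|\nabla h|^2,\qquad \nt f=\nabla f-\frac{\delta f}{G}\nabla h,\qquad T=\tr B,\\
k=\dot h,\qquad \kappa=\frac kG,\qquad P=-k+iG=|P|e^{i\psi},\qquad X=\pa_s-\kappa\nabla h .
\end{gather*}
Thus $0<\psi<\pi$ and $\kappa=-\cot\psi$. The field $X$ is tangent to $\Sigma$, and $\ell_*X=(P/G)M\nabla h$. The leaves are tangent to $M(\nabla h)^\perp$. Hence $X$ is orthogonal to the leaves, $|X|^2=|P|^2/G$, and
\begin{equation}\label{angle}
\beta=\psi+\int T\,ds .
\end{equation}
The volume form is $|P|$ times the Leray form $ds\,dx/dh$. For a field which annihilates $h$, the divergence relative to the Leray form is the ordinary divergence $\dv$ in the variables $(s,x)$. Therefore
\begin{equation}\label{lap}
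|P|\,\Delta f=\dv\Big(\frac{G}{|P|}(Xf)X+|P|\nt f\Big).
\end{equation}

\subsection{Confocal submanifolds}

We call a $q$-submanifold \emph{confocal} if $\beta$ is constant on its leaves. By (\ref{angle}), this means that for every $s$ the polynomial $k$ is a combination of $G$ and $h$, which are linearly independent. In Example~\ref{spheres} it means $\dot p=0$. So for spheres, confocal is the same as centered in the sense of \cite{ACR}.

Consider the evolving quadrics of \cite{Jo,JLT}:
\begin{gather}
(w_1y_1,\dots,w_ny_n),\qquad \sum\lambda_jy_j^2=C,\tag{C}\\
(w_1y_1,\dots,w_{n-1}y_{n-1},y_n+w_0),\qquad \sum_{j<n}\lambda_jy_j^2+2y_n=0.\tag{P}
\end{gather}
Here $y\in\R^n$, and $\lambda_j$, $C$ are real constants which may vanish. In case (P) we set $\lambda_n=0$ and $w_n=1$. Given a function $\beta(t)$, the $w_j(t)$ are required to solve
\begin{equation}\label{ode}
w_j'=\lambda_je^{i\beta}\,\overline W/\overline{w}_j\quad(j\geq1),\qquad w_0'=e^{i\beta}\,\overline W,\qquad W:=w_1\cdots w_n\neq0 .
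\end{equation}
At smooth points of the quadric, the $t$-derivative of these maps is non-zero and Hermitian orthogonal to the leaf. So they are Lagrangian immersions.

\begin{lemm}\label{confocal}
Up to congruence, the confocal $q$-submanifolds are the pieces of the immersions {\rm(C)} and {\rm(P)}, with irreducible quadrics, on which $\Im(e^{i\beta}\overline W)\neq0$. Their Lagrangian angle is $\beta(t)$, and $\Delta t=0$.
\end{lemm}

\begin{proof}
Let $k=\kappa(s)G+r(s)h$. A change of parameter with $g=ds/d\tilde s$ replaces $k$ by $g^2k+g\dot gh$, so we may assume $r=0$. Then $\dot B=2\kappa B^2$ and $\dot b=2\kappa Bb$.

After an isometry of $\R^n$ and a linear change of $s$, $h(s_0,\cdot)$ is $\frac12(\sum\lambda_jx_j^2-C)$ or $\frac12\sum_{j<n}\lambda_jx_j^2+x_n$. It follows that $B=\operatorname{diag}(\mu_j(s))$ and that $b$ is constant. The flow of $X$ is $x_j=r_j(s)y_j$, where $\dot r_j=-\kappa\mu_jr_j$ and $\mu_jr_j^2=\lambda_j$, except that $x_n=y_n-\int\kappa$ in the second case. Thus $\ell$ has the form (C) or (P), with $w_j=r_j\exp(i\int\mu_j)$ and
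\[
\dot w_j=(i-\kappa)\frac{\lambda_j}{\overline w_j},\qquad \dot w_0=i-\kappa,\qquad e^{i\beta}=\frac{(i-\kappa)W}{|i-\kappa|\,|W|}.
\]
Setting $dt=|i-\kappa|\,ds/|W|$ gives (\ref{ode}). These steps can be reversed when $\Im(e^{i\beta}\overline W)>0$. The other sign reduces to this one through $(t,\beta)\mapsto(-t,\beta+\pi)$.

Finally $\dv X=-\kappa T=X\log|W|$, so (\ref{lap}) gives $|P|\Delta t=\dv(X/|W|)=0$.
\end{proof}

\section{Application to the soliton equations}

\begin{theo}\label{soliton}
A $q$-submanifold is
\begin{itemize}
\item special Lagrangian if and only if it is congruent to a piece of {\rm(C)} or {\rm(P)} with $\beta$ constant;
\item a solution of $\vec H=\lambda z^\perp$, $\lambda\neq0$, if and only if it is, up to $U(n)$, a piece of {\rm(C)} with $\beta'=\lambda C\Im(e^{-i\beta}W)$;
\item a non-minimal translating soliton if and only if it is congruent to a piece of {\rm(P)} with $\beta'=\alpha\Im(e^{-i\beta}W)$ for a constant $\alpha\neq0$.
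\end{itemize}
\end{theo}

Up to Euclidean factors, these are the systems of \cite{Jo} and of \cite[Theorems A and G]{JLT}.

\begin{proof}
All three equations have the form
\begin{equation}\label{sol}
d\beta=\omega(\,\cdot\,,\lambda z+e).
\end{equation}
Along a leaf this reads $d\beta=p\cdot dx$, with $p=\Im M^{-1}(\lambda V+e)$. So $P/\bar P$ is a constant times $e^{2ip\cdot x}$ on the leaf. If $p\neq0$, the leaf contains an arc of conic on which $p\cdot x$ is not constant. In a rational parameter of this conic, a rational function would equal the exponential of a non-constant rational function, which is impossible. Hence $p=0$ and the submanifold is confocal. The first statement now follows from Lemma~\ref{confocal}.

If $\lambda\neq0$ and $e=0$, then $x^*=-M^{-1}V$ is real. Differentiating $Mx^*+V=0$ gives $\dot x^*+i\nabla h(x^*)=0$. So $x^*$ is a fixed center of the quadrics. Taking it as origin, we are in case (C) with $V=0$, and the $t$-component of (\ref{sol}) is $\beta'=\lambda C\Im(e^{-i\beta}W)$.

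If $\lambda=0$, then $e^*=M^{-1}e$ is real and $\dot e^*+iBe^*=0$. So $e^*$ is a fixed vector of $\ker B$. In case (C), $e$ is tangent and $\vec H=0$. In case (P), $e$ is $(0,\dots,0,\alpha)$ plus a tangent vector, and the $t$-component of (\ref{sol}) is $\beta'=\alpha\Im\overline{w_0'}$.

The same computations prove the converse statements.
\end{proof}

\section{Hamiltonian stationary $q$-submanifolds}

\begin{theo}\label{HS}
Every Hamiltonian stationary $q$-submanifold is confocal. Consequently, a $q$-submanifold is Hamiltonian stationary if and only if it is congruent to a piece of {\rm(C)} or {\rm(P)} with $\beta=At+\beta_0$, where $A$ and $\beta_0$ are constants.
\end{theo}

The second assertion follows from the first and from Lemma~\ref{confocal}, which gives $\Delta\beta=\beta''|\grad t|^2$. The rest of this section proves the first.

\subsection{Logarithmic singularities}

Let $(\Omega_s)_{s\in I}$ be a smooth family of complex manifolds. We call an object on the total space \emph{regular} if it is smooth, and holomorphic for fixed $s$. Suppose given a regular vector field $X$ with $Xs=1$, a regular symmetric bilinear form $\G$ on the cotangent spaces of the $\Omega_s$, and the divergence $\dv$ of a regular volume form.

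\begin{lemm}\label{pole}
Let $f$ and $\tilde f$ be regular functions. Assume that $\tilde f$ has no zero and that $f$ vanishes on no open subset of any $\Omega_s$. Put $N^2=f\tilde f$ and $2i\beta=\log(f/\tilde f)+\phi(s)$, with $\phi$ smooth. Suppose that, where $f\neq0$,
\begin{equation}\label{abs}
\dv\big(N^{-1}(X\beta)X+N\,\G(d\beta,\cdot)\big)=0 .
\end{equation}
Then, for $s$ in a dense subset of $I$:
\begin{itemize}
\item[\rm(a)] $Xf/f$ has no pole on $\Omega_s$;
\item[\rm(b)] $\G(df,df)=0$ at the zeros of $f$ in $\Omega_s$.
\end{itemize}
\end{lemm}

\begin{proof}
Call a zero of $f$ \emph{good} if its order $a$ along $\Omega_s$ is minimal among the nearby zeros in the total space. Good zeros are open and dense among all zeros. Near one of them, Rouch\'e's theorem and Cauchy's formula give $f=\tau^af_0$, with $\tau$ a regular coordinate and $f_0$ a regular unit. Multiplied by $2iN$, the two terms of (\ref{abs}) are
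\[
-a\Big(1+\frac a2\Big)\frac{(X\tau)^2}{\tau^2}+O(\tau^{-1})
\quad\text{and}\quad
a\Big(\frac a2-1\Big)f_0\tilde f\,\G(d\tau,d\tau)\,\tau^{a-2}+O(\tau^{a-1}).
\]
Hence $X\tau=0$ on $\{\tau=0\}$. So $Xf/f$ is regular, and therefore the whole first term is regular. If $a=1$, the second term then gives $\G(d\tau,d\tau)=0$ on $\{\tau=0\}$. If $a\geq2$, (b) is trivial.

It remains to pass to the fibres. Let $O$ run through a countable basis of the total space. The set of $s$ for which $O\cap\Omega_s$ contains a zero is open, by Hurwitz's theorem. Those for which it contains a good zero form a dense open part of this set. By Baire's theorem, for a dense set of $s$ the good zeros are dense among the zeros in $\Omega_s$, and (a) and (b) follow.
\end{proof}

From now on we consider a Hamiltonian stationary $q$-submanifold which is \emph{not} confocal, and we seek a contradiction. After shrinking $I$, $\kappa$ is non-constant on every leaf.

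We shall shrink $I$ further without comment. In particular, we assume that the same algebraic case occurs for all $s$, and that the factors and normal forms below are smooth in $s$. This is allowed because they can be chosen semi-algebraically, and a smooth curve stays in one stratum of a finite stratification on some subinterval.

Homogenize $h$, $k$ and $G$ with an extra variable $x_0$. The operator $\nabla$ still acts on $x_1,\dots,x_n$ only, and a bar on a polynomial conjugates its coefficients. The quadratic form $h$ is indefinite, of rank $\rho\geq3$. Let $K$ be its kernel and $Q=\{h=0\}\subset\C^{n+1}$. We write $\equiv$ for equality on $Q$. Both $h$ and $G$ are invariant under translation by $K$. The real zeros of $G$ form the space $\{\nabla h=0\}$, in which $K$ has codimension at most one. With $\D=\pa_s-i\delta$ we have
\begin{equation}\label{D}
P=-\D h,\qquad X=\D+\frac PG\,\delta .
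\end{equation}

By (\ref{angle}) and (\ref{lap}), the equation $\Delta\beta=0$ is (\ref{abs}) with
\[
f=i-\kappa,\qquad \tilde f=-i-\kappa,\qquad \G(df,df)=G\,\nabla f\cdot\nabla f-(\delta f)^2 .
\]
After multiplication by $N$ it is rational and homogeneous, so it holds on $Q$. Lemma~\ref{pole} applies on the part of the smooth locus of $Q$ where $\kappa$ is regular and different from $-i$.

\subsection{The four cases}

We use some standard facts on a projective quadric of rank $\rho\geq3$ \cite[II, Exercise 6.5]{Ha}. Its homogeneous coordinate ring is normal. For $\rho\geq5$, its divisor class group is generated by the hyperplane section. For $\rho=4$, the group is freely generated by the two rulings, and the hyperplane section has type $(1,1)$. For $\rho=3$, it is generated by a ruling, which is half the hyperplane section.

Let $D$ be the common part of the divisors $(k)$ and $(G)$. It is invariant under conjugation, and $D\neq(G)$ since $\kappa$ is not constant. One of the following holds.
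\begin{enumerate}
\item $D=0$.
\item $D$ is a hyperplane section.
\item $\rho=4$, and $D$ has type $(p,q)$ with $p\neq q$.
\item $\rho=3$, and $D$ has odd degree.
\end{enumerate}

\subsection{First case: no common component}

By Lemma~\ref{pole}(a) and (\ref{D}), $\D P/P$ has no pole on the projective quadric. So $\D P\equiv\Lambda(s)P$, for all $s$ by continuity. A change of parameter with $g=ds/d\tilde s$ replaces $\Lambda$ by $g\Lambda+3\dot g$. We may therefore assume that $\Lambda=-3i\sigma$ with $\sigma(s)$ real. Since $\dot G=2\delta k$, the imaginary part of $\D P$ is $3\delta k$. Hence
\begin{equation}\label{pencil}
\D P\equiv-3i\sigma P,\qquad \delta k\equiv\sigma k .
\end{equation}
Let $\n=\nabla h/|\nabla h|$ and $m=B\n\cdot\n$, and put
\[
\Phi=4|B\n|^2-2\tr B^2-(2m-\sigma)^2-(T-2\sigma)^2 .
\]

\begin{lemm}\label{computation}
If {\rm(\ref{pencil})} holds, there is a function $\theta(s)$ such that, on $\Sigma$,
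\[
|P|^2\Delta\beta=k\Big(\Phi-\frac{G\,|\nt\kappa|^2}{1+\kappa^2}\Big)+\theta G .
\]
\end{lemm}

This is proved in the Appendix. The right-hand side is a rational function which vanishes on $Q$. Since $D=0$, there is a point of $Q$ where $k=0$ and $G\neq0$, and evaluation there gives $\theta=0$. Consequently
\begin{equation}\label{HJ}
\Phi=\frac{G\,|\nt\kappa|^2}{1+\kappa^2}\geq0
\end{equation}
at every real point of $Q$ where $G\neq0$, including those with $x_0=0$. We show that this is impossible. Fix $s$ and put $h$ in Euclidean normal form, with $B=\operatorname{diag}(\mu_j)$ and $|\mu_1|\geq|\mu_2|\geq\cdots$.

Suppose first that $Q$ has a real point with $x_1=0$ and $G\neq0$. At this point $4|B\n|^2\leq4\mu_2^2\leq2\tr B^2$, so $\Phi\leq0$. Equality would require $|\mu_1|=|\mu_2|$, $\mu_j=0$ for $j\geq3$, $m=\mu_2$ and $T=2\sigma=4\mu_2$. These conditions are incompatible, so $\Phi<0$, contrary to (\ref{HJ}).

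So there is no such point. This excludes paraboloids, because of their vertex. Thus $2h=\sum_{j=0}^nc_jx_j^2$, with $c_j=\mu_j$ for $j\geq1$, and $h$ is semidefinite on $\{x_1=0\}$. Replacing $s$ by $-s$ if needed, we have $\mu_1>0$ and $c_j\leq0$ for $j\neq1$. Set $\mu_0=0$, so that $\delta x_j=\mu_jx_j$ for all $j$.

The set $S=\{j:c_j<0\}$ has at least two elements. For $j\in S$, let $p_j$ be a non-zero real point of $Q$ in the $(x_1,x_j)$-plane. At $p_j$ we have $|B\n|^2=\mu_1^2+\mu_1\mu_j+\mu_j^2$, and $m$ equals $m_j:=\mu_1+\mu_j$. Note that $m_j\geq0$ and $m_j\geq T$. With $R_j=\sum_{l\neq1,j}\mu_l^2$, we obtain two expressions for $\Phi(p_j)$:
\begin{align}
\Phi(p_j)&=2m_j^2-(2m_j-\sigma)^2-(2\sigma-T)^2-2R_j,\label{phi1}\\
\Phi(p_j)&=4\mu_j(\sigma-\mu_1)+(\text{a term independent of }j).\label{phi2}
\end{align}
There are three possibilities.

\emph{(i) $\sigma\leq0$.} Choose $j\in S$ with $R_j>0$. Then (\ref{phi1}) gives $\Phi(p_j)<0$.

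\emph{(ii) $\sigma\geq m_j$ for some $j\in S$.} Then $2\sigma-T\geq2\sigma-m_j\geq0$, and (\ref{phi1}) gives
\[
\Phi(p_j)\leq-(\sigma-m_j)(5\sigma-3m_j)-2R_j .
\]
By (\ref{HJ}) we must have $\sigma=m_j$, $R_j=0$ and $\Phi(p_j)=0$. So $S=\{0,j\}$ with $j\neq0$, and (\ref{phi2}) gives $\Phi(p_0)=-4\mu_j^2<0$.

\emph{(iii) $0<\sigma<m_j$ for all $j\in S$.} Then $\sigma$ is not a sum $\mu_j+\mu_l$ with $0\leq j,l\leq n$, so $\delta-\sigma$ is invertible on quadratic forms. By (\ref{pencil}), $k$ is a multiple of $(\delta-\sigma)^{-1}h$, which is diagonal. Thus $\kappa$ is even in each variable and homogeneous of degree zero, so $\nt\kappa=0$ at every $p_j$. By (\ref{HJ}) and (\ref{phi2}), the $\mu_j$ with $j\in S$ are all equal. Then $h$, $G$ and $k$ lie in the span of $x_1^2$ and $\sum_{j\in S}c_jx_j^2$, so $\kappa$ is constant on $Q$.

Each possibility gives a contradiction, and the first case is excluded.

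\subsection{Second case: a common hyperplane section}

Here there are real linear forms $v_0,u,v$ such that
\[
G\equiv v_0v,\qquad P\equiv v_0\zeta,\qquad \zeta:=u+iv,
\]
and the divisors $(u)$ and $(v)$ have no common component. The product $v_0v$ is a combination of $G$ and $h$, so $v$ vanishes on $K$. Put $a=\nabla\zeta$ and $\varepsilon=a\cdot a$. Let $K^\circ$ be the space of linear forms vanishing on $K$, and let $h^*$ be the bilinear form on $K^\circ$ dual to $h$.

\medskip\noindent
\textbf{Step 1:} \emph{$\D\zeta$ is a multiple of $\zeta$, and}
\begin{equation}\label{null}
\varepsilon G=(\delta\zeta)^2\quad\text{on }Y:=Q\cap\{\zeta=0\}.
\end{equation}

We first check that $h$ has rank at least two on $\{\zeta=0\}$. This is clear if $\zeta\notin K^\circ$. If $\zeta\in K^\circ$, work modulo $K$. The real zeros of $h$ in $\{v=0\}$ are zeros of $G$, so they lie on one line, and $h$ is semidefinite on $\{v=0\}$. Up to sign, $h$ is therefore Lorentzian and $v$ is timelike or null. If $h^*(\zeta,\zeta)=0$, then $u$ is orthogonal to $v$ and has the same norm, so it is proportional to $v$, which is false. Thus $h^*(\zeta,\zeta)\neq0$, and the rank in question is $\rho-1$.

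It follows that $Y$ is reduced and spans $\{\zeta=0\}$. Now apply Lemma~\ref{pole} to $f=\zeta/v$, using that $X=\D$ on $Y$.

\medskip\noindent
\textbf{Step 2:} \emph{There are a subspace $F\subset\R^n$ and a point $p$ with the following property. If $y$ is the orthogonal projection of $x-x_0p$ onto $F$, then $\zeta$ is a linear function of $y$ and}
\begin{equation}\label{cone}
2h=\mu\,(y\cdot y-\nu\,\zeta\bar\zeta),\qquad \mu\neq0,\quad\nu>0 .
\end{equation}

Suppose first that $\zeta\notin K^\circ$. Both sides of (\ref{null}) are $K$-invariant and $Y+K=Q$, so (\ref{null}) holds on $Q$. If $\varepsilon=0$, then $\delta\zeta=0$, so $(0,\nabla v)\in K$ and $|\nabla v|^2=0$. Then $\nabla u=0$ too, and $u,v$ are proportional. Hence $\varepsilon\neq0$.

Since $G>0$ on the leaf, $\delta\zeta/\sqrt\varepsilon$ is a real linear form. Its square is $G-2\mu h$ for some $\mu$, and $\mu\neq0$ because $G$ has rank at least two. For a paraboloid in normal form, $G-2\mu h$ contains $x_0x_n$ but not $x_n^2$, so it is not a square. Thus $2h=c_0x_0^2+\sum\mu_jx_j^2$, and
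\[
(\delta\zeta)^2/\varepsilon=\sum\mu_j(\mu_j-\mu)x_j^2-\mu c_0x_0^2 .
\]
As $\delta\zeta$ does not involve $x_0$, we get $c_0=0$. After reordering, $\delta\zeta$ is a non-zero multiple of $x_1$ and $2h=\mu_1x_1^2+\mu|x'|^2$, where $x'$ is a group of coordinates and $\mu\mu_1<0$.

Therefore $\zeta=a_1x_1+g$, where $a_1\neq0$ and $g$ involves neither $x_1$ nor $x'$. The form $g$ is real, since $v\in K^\circ$. Equation (\ref{null}) becomes $\mu a_1^2=(\mu_1-\mu)|\nabla g|^2$, so $\nabla g\neq0$ and $a_1$ is imaginary. This gives (\ref{cone}), with $\nu=|\nabla g|^{-2}$ and $y\cdot y=x_1^2+|x'|^2+\nu g^2$.

Suppose now that $\zeta\in K^\circ$. On $K^\circ$ consider the form $E(\xi,\xi')=\nabla\xi\cdot\nabla\xi'$, whose kernel is $K^\circ\cap\C x_0$, and put $E'=\varepsilon E-E(\zeta,\cdot)^2$. Let $\zeta^\perp$ be the $h^*$-orthogonal of $\zeta$. By Step 1 it is a non-degenerate complement of $\zeta$, of dimension at least two. The differentials $dh$ at the points of $Y$ are the $h^*$-null vectors of $\zeta^\perp$. So (\ref{null}) says that $E'$ is a multiple of $h^*$ on $\zeta^\perp$.

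If $\varepsilon=0$, then $E'$ has rank at most one, so this multiple is zero. Then $\zeta\in\ker E$, and $u,v$ are proportional. Hence $\varepsilon\neq0$. Now $\zeta\in\ker E'$ and $\operatorname{rk}E'=\operatorname{rk}E-1\geq1$. So the multiple is non-zero and $E$ is non-degenerate.

It follows that $x_0\notin K^\circ$, so $K$ contains a real point $(1,p)$. Then $h$ is a non-degenerate form in $y$, with $F=B\R^n$. The forms $E'/\varepsilon$ and $h^*|_{\zeta^\perp}$ are dual to the restrictions of $y\cdot y$ and $h$ to $\{\zeta=0\}$, so these restrictions are proportional. Thus $y\cdot y$ vanishes on $Y$, and also on $\bar Y$ because it is real. As $Y$ and $\bar Y$ have no common component, $y\cdot y\equiv\nu\zeta\bar\zeta$ for a constant $\nu>0$. Since $\dim F\geq3$, this gives (\ref{cone}).

\medskip\noindent
\textbf{Step 3:} \emph{After normalization, $\beta=\rho s+\arg\zeta+\mathrm{const}$.}

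By Step 1 we may multiply $\zeta$ by a complex function of $s$ so that $\D\zeta=0$; we adjust $a$, $\varepsilon$ and $\nu$ accordingly. Then $\dot a=iBa$, so we may assume $a\cdot\bar a=1$. Moreover $\zeta$ is now the restriction of a fixed complex affine function of $z$.

Let $U$ be the span of $u$ and $v$. By (\ref{cone}), $\dot\zeta=i\delta\zeta\in U$, so $U$ does not depend on $s$. Also $G-2\mu h\in\mathrm{Sym}^2U$. Since $h$ does not vanish identically on $\{u=v=0\}$, we get $G-2\mu h=v_0v$, hence $v_0\in U$. After a change of parameter we therefore have $k\in\mathrm{Sym}^2U$.

Let $y''$ be the component of $y$ orthogonal to $\nabla u$ and $\nabla v$. The class of $2h$ modulo $\mathrm{Sym}^2U$ is constant in $s$, and $\mu|y''|^2$ is its only representative invariant under translation by $\nabla u$ and $\nabla v$. So $\mu$, $F$ and $y$ do not depend on $s$. We may thus take $\mu=1$, $p=0$, $V=0$, and discard the Euclidean factor $F^\perp$. The submanifold is now a cone, on which $|z|^2=\nu|\zeta|^2$.

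Put $\alpha=1-\nu/2$, $\gamma=-\nu\varepsilon/2$ and $\eta=\dot\nu/2\nu$. From (\ref{cone}) and (\ref{D}),
\begin{gather}
\delta\zeta=\alpha\zeta+\gamma\bar\zeta,\qquad T=n-\nu,\qquad \dot\varepsilon=2i(1-\nu)\varepsilon,\notag\\
P=2ih+\nu\zeta\big[(\eta-i\alpha)\bar\zeta-i\bar\gamma\zeta\big].\label{Pcone}
\end{gather}
The bracket is a non-zero multiple of the real form $v_0$. Hence $|\gamma|^2=\eta^2+\alpha^2\neq0$, and on $\Sigma$
\begin{equation}\label{psi}
e^{2i\psi}=\frac{-i\bar\gamma}{\eta+i\alpha}\,\frac{\zeta}{\bar\zeta}.
\end{equation}

On the plane of $\nabla u$ and $\nabla v$, the matrix $B$ has trace $2\alpha$ and determinant $\alpha^2-|\gamma|^2=-\eta^2$. We may assume that $\eta$ vanishes identically or nowhere. In the first situation, $\rho=n-1$ and $\arg(\eta+i\alpha)$ is constant. In the second, $\rho=n$. The number $(\eta+i\alpha)/\nu$ has constant modulus $|\varepsilon|/2$, and its imaginary part has derivative $-2\eta/\nu$, so its argument has derivative $-2$.

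In both situations, (\ref{angle}) and (\ref{psi}) show that $\beta-\arg\zeta$ is a function of $s$ with derivative
\[
(n-\nu)+(\nu-1)-\tfrac12\tfrac{d}{ds}\arg(\eta+i\alpha)=\rho .
\]

\medskip\noindent
\textbf{Step 4:} \emph{$\beta$ is not harmonic.}

Let $\vartheta=\arg\zeta$. By (\ref{psi}), $\delta\zeta/\zeta=\alpha-(\alpha+i\eta)e^{-2i\psi}$ on $\Sigma$. Using (\ref{D}) and (\ref{Pcone}), we deduce
\[
X\vartheta=2\alpha-\eta\cot\psi,\qquad \delta\psi=\delta\vartheta+\sin2\psi=(\alpha+1)\sin2\psi-\eta\cos2\psi .
\]
Since $X=\pa_s+\cot\psi\,\nabla h$, formula (\ref{lap}) gives
\[
|P|\Delta s=\dv(\sin\psi\,X)=\cos\psi\,X\beta-\frac{\delta\psi}{\sin\psi}=(\rho-2)\cos\psi-\eta\sin\psi .
\]
Next, $\Delta z=J\grad\beta$ implies $\Delta\zeta=i\langle d\beta,d\zeta\rangle$. Dividing by $\zeta$ and taking imaginary parts, we get $\Delta\vartheta=\langle d\beta-2d\vartheta,d\log|\zeta|\rangle$. Here $d\log|\zeta|=d\log|z|-\eta\,ds$, and both $\beta$ and $\vartheta$ are constant on the rays of the cone. Thus $|P|\Delta\vartheta=\eta\sin\psi\,(X\vartheta-\rho)$. Altogether,
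\[
|P|\Delta\beta=\big(\rho(\rho-2)-\eta^2\big)\cos\psi-2\eta(\rho-\alpha)\sin\psi .
\]
Since $\psi$ is not constant on the leaves, both coefficients must vanish. But $\alpha<1$ and $\rho\geq3$, so the second vanishes only if $\eta=0$, and then the first does not. The second case is excluded.

\subsection{The two remaining cases}

\emph{Third case.} If $D$ or $(G)-D$ had type $(1,0)$ or $(0,1)$, then $G$ would vanish on a real linear space of dimension $\dim K+2$, which is impossible. So we may assume that $D$ has type $(2,0)$. Conjugation then preserves each ruling. Modulo $K$, the points of $Q$ are the tensors $\xi\otimes\xi'\in\C^2\otimes\C^2$, and
\[
G=g(\xi)g'(\xi'),\qquad k=g(\xi)k'(\xi'),
\]
where $g,g',k'$ are real binary quadratic forms and $g',k'$ are coprime. The forms $g$ and $g'$ are definite, since $G$ vanishes on no real ruling.

The imaginary part of $k'-ig'$ is definite, so this form is not a square. It therefore has a simple root $\xi_0'$, and $f$ vanishes simply along the linear space $Y=(\C^2\otimes\xi_0')+K$. The two-dimensional conormal space of $Y$ consists of the differentials $dh$ at the points of $Y$. On it, the scalar product of gradients is the form $g(\xi)g'(\xi_0')$, which is non-degenerate. At a general point of $Y$, $\G(df,df)$ is the Gram determinant of the basis $(dh,df)$ of this space, so it is not zero. This contradicts Lemma~\ref{pole}(b).

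\medskip
\emph{Fourth case.} Being real and of odd degree, $D$ contains a real ruling, on which $\nabla h=0$. For a central quadric, $Q\cap\{\nabla h=0\}$ is only $K$. So the leaf is the product of a parabola $x_2=\mathrm{const}\cdot x_1^2$ with $\R^{n-2}$, and the ruling is $\{x_0=x_1=0\}$. As $k$ vanishes on this ruling, on the affine leaf we have
\[
k=k_0(x_1)+\sum_{j\geq3}k_j(x_1)x_j,\qquad \deg k_j\leq1\quad(j\geq3).
\]
Moreover $G=G(x_1)$ is positive, of degree two.

Suppose that $k_3\neq0$, say. Then $f$ vanishes simply on the graph $x_3=\tau$, where $\tau=(iG-k_0-\sum_{j>3}k_jx_j)/k_3$. Lemma~\ref{pole}(b) gives the identity $1+\nt\tau\cdot\nt\tau=0$. But $\nt\tau$ is real at a real point where $|G/k_3|$ is minimal, a contradiction.

So $f=(iG-k_0)/G$ is a function of $x_1$. In lowest terms, its numerator is $iG-k_0$ or $i-k_0/G$. This is a non-constant polynomial of degree at most three, with positive imaginary part on $\R$. Since $\G(dx_1,dx_1)$ is a non-zero constant, Lemma~\ref{pole}(b) shows that it has no simple root. It is thus a multiple of $(x_1-\xi)^d$, with $d\geq2$ and $\xi\notin\R$. Its argument then varies by $d\pi$ along $\R$, which is absurd. This ends the proof of Theorem~\ref{HS}.\qed

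\section{Description of the Hamiltonian stationary solutions}

\subsection{The differential system}

Let $\beta=At+\beta_0$ in (\ref{ode}), and put $Z=e^{i\beta}\overline W$. Then $|w_j|^2=a_j+\lambda_ju$, where $u'=2\Re Z$, $u(0)=0$ and $a_j=|w_j(0)|^2$. So the leaves form a confocal family in the classical sense.

With $R(u)=\prod(a_j+\lambda_ju)=|Z|^2$, we find $Z'=iAZ+dR/du$. Hence $E=\Im Z-Au/2$ is a first integral, and the system reduces to the quadratures
\begin{equation}\label{quad}
u'^2=4R(u)-(2E+Au)^2,\qquad (\arg w_j)'=\frac{\lambda_j(E+Au/2)}{a_j+\lambda_ju},\qquad w_0'=Z .
\end{equation}
Round leaves give the examples of \cite{ACR}, and constant $u$ gives those of \cite{LW}. Cones with two groups of equal axes occur in \cite{CLU}, where an affine phase already appears. The following examples belong to none of these families.

\begin{coro}\label{closed}
For every $n\geq3$ there are Hamiltonian stationary Lagrangian immersions of $\Sp^1\times\Sp^{n-1}$ into $\C^n$ foliated by ellipsoids with $n$ distinct axes, whose ratios are not constant.
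\end{coro}

\begin{proof}
In case (C), take $\lambda_j=C=1$, $E=0$ and $A=2/\epsilon$, with $\epsilon>0$ small and $a=(a_j)$ near $(1,\dots,1)$. Write $Z=\sqrt R\,e^{i\chi}$. Then $u=U(\epsilon\sin\chi)$, where
\[
U(y)=\sqrt{R(0)}\,y+\tfrac12R'(0)y^2+\cdots
\]
is the analytic solution of $U=y\sqrt{R(U)}$. Since $\chi'=A+O(1)>0$, the function $u$ is periodic. The zeros of $\Im Z$ are isolated, so the immersion is Hamiltonian stationary everywhere by continuity.

Put $y=\epsilon\sin\chi$. By (\ref{quad}), over one period $\arg w_j$ increases by
\[
\Theta_j=\frac12\int_0^{2\pi}\frac{yU'(y)}{a_j+U(y)}\,d\chi=\frac{\pi\epsilon^2}{2}\sum_{l\neq j}\frac{a_1\cdots a_n}{a_ja_l}+O(\epsilon^4),
\]
and this expansion can be differentiated in $a$. At $a=(1,\dots,1)$, the Jacobian matrix of the sums has entries $0$ on the diagonal and $n-2$ elsewhere, so it is invertible. For small $\epsilon$, the map $a\mapsto\Theta$ is thus a local diffeomorphism. We can choose distinct $a_j$ with $\Theta\in2\pi\mathbb{Q}^n$, and then all the $w_j$ have a common period.
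\end{proof}

\subsection{Ruled solutions}

Let $\gamma$ be a unit speed Legendrian curve of $\Sp^3\subset\C^2$ with $\det(\gamma,\dot\gamma)=e^{iAs}$. Consider the cones
\[
L_2=\{x\gamma(s):x\in\R\}\subset\C^2,\qquad L_3=\{(\bar\zeta,\zeta\gamma(s)):\zeta\in\C\}\subset\C^3 .
\]
The first ones are those of Schoen and Wolfson \cite{SW}. The second ones are cones over flat homogeneous Legendrian surfaces.

\begin{prop}\label{ruled}
Near each point of a dense open subset, a ruled Hamiltonian stationary Lagrangian submanifold is congruent to the product of a Euclidean space with a line, a circle, a cone $L_2$ or a cone $L_3$. In the same sense, a ruled solution of {\rm(\ref{sol})} is the product of $\R^{n-1}$ with a plane curve.
\end{prop}

\begin{proof}
Write $\ell=V+\sum_{j<n}x_je_j$, with the $e_j(s)$ orthonormal and with $\dot V$, $\dot e_j$ normal to the leaf. Complete the $e_j$ by $e_n$ to a special unitary frame. The Lagrangian condition gives $\ell_s=Pe_n$, with $P=a_0+\sum a_jx_j$ complex. The function $P$ determines $\ell$ up to congruence, through $\dot V=a_0e_n$, $\dot e_j=a_je_n$ and $\dot e_n=-\sum\bar a_je_j$. The metric is $|dx|^2+|P|^2ds^2$, and $\beta=\arg P$.

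Suppose that $\beta=\beta(s)$, and write $P=e^{i\beta}p$ with $p$ real and affine. If $\dot\beta=0$, the submanifold is planar. Otherwise take $s=\beta$. Then $\Delta\beta=0$ says that $p$ does not depend on $s$.

Suppose that $\beta$ is harmonic and not constant on the leaves. Apply Lemma~\ref{pole} with $f=P$, $\tilde f=\bar P$, $X=\pa_s$ and $\G$ Euclidean. By (a), $P=g(s)\zeta(x)$ with $\zeta$ affine. By (b), we can take $\zeta=x_1+ix_2$. Choose $s$ so that $|g|=1$. Then $|\zeta|^2\Delta\beta$ is the second derivative of $\arg g$.

In all cases we can normalize $P$ to be $e^{iAs}$ times $1$, $x_1$ or $x_1+ix_2$. Up to constant factors, these are the functions $P$ of the listed examples.

For a solution of (\ref{sol}), $\beta$ is affine on the leaves, hence constant on them, as in Theorem~\ref{soliton}. Then $\dot\beta=p\,\omega(e^{i\beta}e_n,\lambda V+e)$. Where $\dot\beta\neq0$, $p$ does not depend on $x$, so $e_1,\dots,e_{n-1}$ are constant.
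\end{proof}

\subsection{Conclusion}

Lemma~\ref{plane}, Theorems~\ref{structure} and~\ref{HS} and Proposition~\ref{ruled} give the complete list.

\begin{coro}
Let $L\subset\R^{2n}$, $n\geq2$, be a Hamiltonian stationary Lagrangian submanifold foliated by hypersurfaces of affine $n$-planes. Assume that the planes are Lagrangian, which is automatic if no leaf is locally a cylinder over a plane curve. Then, near each point of a dense open subset, $L$ is congruent to one of the following:
\begin{itemize}
\item an immersion {\rm(C)} or {\rm(P)} with $\beta=At+\beta_0$, given by {\rm(\ref{quad})};
\item $\R^n$, the product of a circle with $\R^{n-1}$, or $L_2\times\R^{n-2}$;
\item $L_3\times\R^{n-3}$.
\end{itemize}
Only in the last case can $\beta$ fail to be constant on the leaves.
\end{coro}

\section{Hamiltonian stationary surfaces foliated by circles}

Anciaux and Romon \cite{AR} divided the Lagrangian surfaces foliated by circles into three types, and found the Hamiltonian stationary ones of types I and II. Up to a homothety, a surface of type III is
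\[
\ell(s,t)=(\alpha_1e^{it}+V_1,\ \alpha_2e^{-it}+V_2),
\]
where the complex functions $\alpha_j(s)$, $V_j(s)$ and $w(s)$ satisfy
\begin{equation}\label{III}
|\alpha_2|^2-|\alpha_1|^2=1,\qquad \dot V_1=w|\alpha_2|^2,\qquad \dot V_2=\bar w\alpha_1\alpha_2 .
\end{equation}
We assume that $\alpha_1$ vanishes on no interval. On such an interval the surface would be the product of a curve with a circle, which is of type II. The following statement was conjectured in \cite[Section 4]{AR}.

\begin{theo}\label{cyclic}
A Hamiltonian stationary surface of type III is centered, that is, $w=0$.
\end{theo}

\begin{proof}
Otherwise $w\alpha_1\neq0$ on some interval. Put $\zeta=e^{it}$, $r^2=|\alpha_1|^2+|\alpha_2|^2$ and $P=\det(\ell_s,\ell_t)$. Then
\[
iP=\dot V_1\alpha_2\zeta^{-1}+\tfrac{d}{ds}(\alpha_1\alpha_2)+\dot V_2\alpha_1\zeta .
\]
Let $X=\pa_s-\xi\pa_t$ be orthogonal to the circles. The function $\xi$ is a Laurent polynomial in $\zeta$. The vector $X\ell$ is Hermitian orthogonal to $\ell_t$, so
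\begin{equation}\label{Xl}
X\ell=r^{-2}P\,(\pa_t\bar\ell_2,-\pa_t\bar\ell_1).
\end{equation}
We extend all Laurent polynomials, including $\bar P$, from the unit circle to $\C^*$. The equation $\Delta\beta=0$ is then (\ref{abs}), with $f=P/r^2$, $\tilde f=\bar P/r^2$, $\G=\pa_t\otimes\pa_t$ and volume form $ds\,dt$.

By (\ref{III}), the roots $\zeta_0,\zeta_1$ of $P$ satisfy $|\zeta_0\zeta_1|=|\alpha_2/\alpha_1|^2>1$. Say $|\zeta_0|>1$. The roots of $\bar P$ are $1/\bar\zeta_0$ and $1/\bar\zeta_1$, and neither equals $\zeta_0$. By Lemma~\ref{pole}(b) and continuity, $\zeta_0$ is a double root for every $s$. In particular $|\zeta_0|=|\alpha_2/\alpha_1|$.

By Lemma~\ref{pole}(a), $X$ is tangent to the curve $\zeta=\zeta_0(s)$. By (\ref{Xl}), $X\ell$ vanishes to second order along this curve, so there $X\ell=0$ and $X\ell_t=\xi_t\ell_t$. Hence both $\ell$ and the complex direction of $\ell_t$ are constant along the curve.

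After a translation, the constant value of $\ell$ is $0$. Then $V_1=-\alpha_1\zeta_0$ and $V_2=-\alpha_2/\zeta_0$, so that
\[
V_1V_2=\alpha_1\alpha_2,\qquad |V_1|^2-|V_2|^2=1,\qquad \ell_t(s,\zeta_0)=(-iV_1,iV_2).
\]
Thus $V_1/V_2$ is constant, and so are $|V_1|$ and $|V_2|$. It follows that $\dot V_j=i\theta V_j$ for one real function $\theta$, and $\dot V_1\dot V_2=-\theta^2\alpha_1\alpha_2$. But (\ref{III}) gives $\dot V_1\dot V_2=|w\alpha_2|^2\alpha_1\alpha_2$, a contradiction.
\end{proof}

The centered Hamiltonian stationary surfaces of type III were determined by Castro and Chen \cite{CC}. So Theorem~\ref{cyclic} completes the classification of Hamiltonian stationary Lagrangian surfaces foliated by circles.

\section*{Appendix: proof of Lemma~\ref{computation}}

Put $G_1=\delta G$ and $G_2=\delta G_1$. All equalities are on $\Sigma$, and $\simeq$ means equality up to $G$ times a function of $s$. From (\ref{angle}), (\ref{D}), (\ref{pencil}) and $\dot G=2\delta k$ we obtain
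\begin{gather*}
\delta^2k\simeq\sigma^2k,\qquad X\log|P|=-\sigma\kappa,\qquad X\beta=T-3\sigma+G_1/G,\qquad \dv(GX)=(\sigma-T)k,\\
XG=2\sigma k-\kappa G_1,\qquad XG_1\simeq\nabla k\cdot\nabla G+2\sigma^2k-\kappa G_2 .
\end{gather*}
Moreover $|P|^2\nt\beta=G\nt k-k\nt G=G^2\nt\kappa$. So (\ref{lap}) gives $|P|^2\Delta\beta=(I)+(II)+(III)$, with
\begin{align*}
(I)&:=G\,X(X\beta)+(2\sigma-T)k\,X\beta,\\
(II)&:=G\dv\nt k-k\dv\nt G,\\
(III)&:=-G^2\,\nt\kappa\cdot\nt\log|P| .
\end{align*}
Set $\Xi=G_2+TG_1-G_1^2/G$. The formulas above give
\[
(I)\simeq\nabla k\cdot\nabla G+\big(2\sigma^2+(2\sigma-T)(T-3\sigma)\big)k-\kappa\,\Xi .
\]
For any function $g$,
\[
\dv\nt g=\tr\nabla^2g-\frac{T\delta g+\delta^2g}{G}+\frac{G_1\,\delta g}{G^2}.
\]
Since $\tr\nabla^2k=\dot T$ and $\tr\nabla^2G=2\tr B^2$, this yields
\[
(II)\simeq-(T\sigma+\sigma^2+2\tr B^2)k+\sigma\kappa G_1+\kappa\,\Xi .
\]
From $|P|=G\sqrt{1+\kappa^2}$ and $\nt k\cdot\nt G=\nabla k\cdot\nabla G-\sigma\kappa G_1$ we get
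\[
(III)=-\nabla k\cdot\nabla G+\sigma\kappa G_1+\kappa|\nt G|^2-k\,\frac{G|\nt\kappa|^2}{1+\kappa^2}.
\]
Adding the three terms,
\[
|P|^2\Delta\beta\simeq k\Big(\frac{|\nt G|^2+2\sigma G_1}{G}-\sigma^2-(T-2\sigma)^2-2\tr B^2-\frac{G|\nt\kappa|^2}{1+\kappa^2}\Big).
\]
Finally $G_1=2mG$ and $|\nt G|^2=4(|B\n|^2-m^2)G$, which gives the lemma.\qed

\begin{thebibliography}{ACR}

\bibitem[AC]{AC} H. Anciaux, I. Castro, \emph{Construction of Hamiltonian-minimal Lagrangian submanifolds in complex Euclidean space}, arXiv:0906.4305.

\bibitem[ACR]{ACR} H. Anciaux, I. Castro, P. Romon, \emph{Lagrangian submanifolds foliated by $(n-1)$-spheres in $\R^{2n}$}, arXiv:math/0401372.

\bibitem[AR]{AR} H. Anciaux, P. Romon, \emph{Cyclic and ruled Lagrangian surfaces in complex Euclidean space}, arXiv:math/0703645.

\bibitem[Bl]{Bl} D. Blair, \emph{Lagrangian helicoids}, Michigan Math. J. 50 (2002).

\bibitem[Br]{Br} R. Bryant, \emph{Second order families of special Lagrangian 3-folds}, arXiv:math/0007128.

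\bibitem[CC]{CC} I. Castro, B.-Y. Chen, \emph{Lagrangian surfaces in complex Euclidean plane via spherical and hyperbolic curves}, Tohoku Math. J. 58 (2006).

\bibitem[CLU]{CLU} I. Castro, H. Li, F. Urbano, \emph{Hamiltonian-minimal Lagrangian submanifolds in complex space forms}, Pacific J. Math. 227 (2006).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Jo]{Jo} D. Joyce, \emph{Constructing special Lagrangian $m$-folds in $\C^m$ by evolving quadrics}, arXiv:math/0008155.

\bibitem[JLT]{JLT} D. Joyce, Y.-I. Lee, M.-P. Tsui, \emph{Self-similar solutions and translating solitons for Lagrangian mean curvature flow}, arXiv:0801.3721.

\bibitem[La]{La} G. Lawlor, \emph{The angle criterion}, Invent. Math. 95 (1989).

\bibitem[LW]{LW} Y.-I. Lee, M.-T. Wang, \emph{Hamiltonian stationary cones and self-similar solutions in higher dimension}, Trans. Amer. Math. Soc. 362 (2010), 1491--1503.

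\bibitem[SW]{SW} R. Schoen, J. Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. 58 (2001).

\bibitem[Wa]{Wa} M.-T. Wang, \emph{Constructing soliton solutions of geometric flows by separation of variables}, arXiv:1404.3292.

\end{thebibliography}

\end{document}
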